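\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{d}}

\begin{document}

\title[Sharp stability of fractional HUPs by completing a square]
{Sharp stability of Heisenberg Uncertainty Principles of higher and fractional
orders by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Do, Lam, Lu and Nguyen on
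the sharp stability of the second order and fractional Heisenberg Uncertainty
Principles. One argument covers both families and all admissible orders, positive
or negative, and yields the sharp constants, the optimizers and the attainment of
the stability constants. We subtract the optimizer that agrees with the function
on average over one explicit sphere in frequency space, and then complete a
square in one variable. No eigenfunction expansion, Kelvin transform or result on
the Caffarelli--Kohn--Nirenberg inequalities is needed. The same square also
gives the chains of remainder terms.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The Heisenberg Uncertainty Principle and its sharp stability}

This note is about the Heisenberg Uncertainty Principle (HUP) on $\R^N$, its
second order version,
\begin{equation}\label{HUP}
\|\nabla u\|_2\,\big\||x|u\big\|_2\ge\frac N2\|u\|_2^2,
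\qquad
\|\Delta u\|_2\,\big\||x|\nabla u\big\|_2\ge\frac{N+2}{2}\|\nabla u\|_2^2,
\end{equation}
and their fractional analogues. Gaussians give equality in both inequalities, and
a stability estimate bounds the deficit from below by the squared distance to
them. For the first inequality, such estimates were proved by McCurdy and
Venkatraman \cite{MV21} and by Fathi \cite{Fat21}, and with the sharp constant
$1$ by Cazacu, Flynn, Lam and Lu \cite{CFLL24}. The second inequality is due to
Cazacu, Flynn and Lam \cite{CFL22}, and its stability to Duong and Nguyen
\cite{DN25}. Its sharp stability constant is $\frac12(\sqrt{N^2+4N-4}-N)$, by the
work of Do, Lam and Lu \cite{DoLL} and of Huang and Ye \cite{HY25}.

Do, Lam, Lu and Nguyen \cite{DLLNfrac} then placed \eqref{HUP} in two fractional
families, which the Fourier transform turns into first order
$L^2$-Caffarelli--Kohn--Nirenberg (CKN) inequalities. Their deduction of the sharp
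stability is brief because it quotes the stability theorem for the CKN
inequalities from \cite{DLLN26}. Our aim is a short proof that quotes no such
result.

\subsection{Fractional Heisenberg Uncertainty Principles}

Functions are complex-valued,
$\widehat u(\xi)=(2\pi)^{-N/2}\int u(x)e^{-ix\cdot\xi}dx$, and $(-\Delta)^{a/2}$
has symbol $|\xi|^a$. Throughout, we fix
\[
N\ge2,\qquad j\in\{0,1\},\qquad s>-\frac N2,\qquad\text{with}\quad
\sigma:=s+1-j\ne0 .
\]
We write $\nabla^0u=u$, $\nabla^1u=\nabla u$, and
\[
h:=\frac N2-1+j\ge0,\qquad \gamma_k:=\sqrt{h^2+k(N+k-2)}-h\quad(k\ge0).
\]
Let $X$ be the completion of $C_0^\infty(\R^N)$ under the norm
$\|(-\Delta)^{s/2}u\|_2+\||x|\nabla^ju\|_2$, and set
\[
\|u\|_*:=\big\|(-\Delta)^{\frac{s+j-1}{4}}u\big\|_2,\qquad
\delta(u):=\big\|(-\Delta)^{s/2}u\big\|_2\,\big\||x|\nabla^ju\big\|_2
-\Big(h+\frac{|\sigma|}2\Big)\|u\|_*^2 .
\]
For $\lambda>0$, define $G_\lambda$ by
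\[
\widehat{G_\lambda}(\xi)=e^{-\lambda|\xi|^\sigma}\quad\text{if }\sigma>0,\qquad
\widehat{G_\lambda}(\xi)=|\xi|^{-2h}e^{-\lambda|\xi|^\sigma}\quad\text{if }\sigma<0 .
\]

\begin{theorem}\label{Tmain}
For every $u\in X$,
\begin{equation}\label{main}
\delta(u)\ \ge\ \min\{|\sigma|,\gamma_1\}
\inf_{\alpha\in\C,\ \lambda>0}\|u-\alpha G_\lambda\|_*^2 .
\end{equation}
The deficit vanishes exactly on the functions $\alpha G_\lambda$, all of which
belong to $X$. There is $u\in X$ for which the two sides of \eqref{main} are equal
and positive. In particular, the constants $h+\frac{|\sigma|}2$ and
$\min\{|\sigma|,\gamma_1\}$ are both sharp on $C_0^\infty(\R^N)$.
\end{theorem}

Explicitly, the two constants are
\begin{align*}
&\frac{N-2+|1+s|}{2}\quad\text{and}\quad\min\{|1+s|,1\}&&\text{if }j=0,\\
&\frac{N+|s|}{2}\quad\text{and}\quad
\min\Big\{|s|,\frac{\sqrt{N^2+4N-4}-N}{2}\Big\}&&\text{if }j=1.
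\end{align*}
Thus Theorem \ref{Tmain} is the union of Theorems 1.1, 1.2 and 1.3 of
\cite{DLLNfrac}. The choices $(j,s)=(0,1)$ and $(1,2)$ give the sharp stability of
the two inequalities \eqref{HUP}; see Remark \ref{Rreal} for real-valued
functions.

\subsection{Chains of remainder terms}

Suppose that $\sigma>0$ and that the integer $m\ge1$ satisfies
\begin{equation}\label{mcond}
\gamma_m\le\sigma,\qquad\gamma_{m+1}\le\gamma_1+\sigma .
\end{equation}
Put $\beta_l:=\gamma_{l+1}-\gamma_l$ for $0\le l<m$, and
\[
\beta_m:=\min\{\sigma,\gamma_{m+1}\}-\gamma_m,\qquad
\beta_{m+1}:=(\gamma_{m+1}-\sigma)^+ .
\]
Given $P=(\lambda,Y_0,\dots,Y_m,b)$, where $\lambda>0$, $b\in\C$ and $Y_k$ is a
spherical harmonic of degree $k$, define $w_0,\dots,w_{m+1}$ by
\begin{align*}
\widehat{w_l}&=e^{-\lambda|\xi|^\sigma}\sum_{k=0}^l|\xi|^{\gamma_k}Y_k(\xi/|\xi|)
\qquad(0\le l\le m),\\
\widehat{w_{m+1}}&=\widehat{w_m}
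+b\Big(\lambda|\xi|^\sigma-\frac h\sigma-\frac12\Big)e^{-\lambda|\xi|^\sigma}.
\end{align*}

\begin{theorem}\label{Tchain}
Under these assumptions, every $u\in X$ satisfies
\begin{equation}\label{chain}
\delta(u)\ \ge\ \inf_P\sum_{l=0}^{m+1}\beta_l\|u-w_l\|_*^2
\ \ge\ \sum_{l=0}^{m+1}\beta_l\inf_P\|u-w_l\|_*^2 .
\end{equation}
No $\beta_l$ in the last sum can be increased while the earlier ones are kept,
even if the later terms are dropped.
\end{theorem}

For $j=0$ we have $\gamma_k=k$, and $m=\lfloor s\rfloor+1$ gives
\cite[Theorem 1.4]{DLLNfrac}. For $j=1$ we obtain \cite[Theorem 1.6]{DLLNfrac}.
When $j=1$ and $s=m=2$, the first inequality in \eqref{chain} is
\cite[Theorem 1.7]{DLLNfrac}, except that we describe the $w_l$ by their Fourier
transforms rather than by Kummer functions. The optimality of $\beta_m$ was left
open in \cite{DLLNfrac}.

\subsection{Comparison with the literature}

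The route to Theorem \ref{Tmain} in \cite{DLLNfrac,DLLN26} passes through the
sharp CKN inequalities in two parameter regions, a remainder identity, and
weighted Poincar\'e inequalities. The last of these are proved by expansions in
spherical harmonics and in Laguerre polynomials, with a Kelvin-type transform for
the second region. The later papers \cite{DDLLN,WW26} also obtain their sharp
radial estimates from Laguerre expansions.

Here the variable $t=\sigma\log|\xi|$ removes the distinction between the four
cases of the theorem. All the remaining steps are replaced by one identity,
Lemma \ref{Lsquare}, applied with a constant and with a linear polynomial. The
main point is to fix the multiple of the optimizer by \emph{interpolation at one
point} instead of by orthogonal projection. Besides Plancherel's theorem, the
only outside fact used for Theorem \ref{Tmain} is the Poincar\'e inequality on the
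sphere,
\begin{equation}\label{sphere}
\int_{\Sp}|\nabla_\theta g|^2d\theta\ge(N-1)\int_{\Sp}|g|^2d\theta
\qquad\text{if }\int_{\Sp}g\,d\theta=0,
\end{equation}
with equality for the coordinate function $g=\theta_1$.

The individual ingredients are not new. The Fourier reduction is that of
\cite{DLLNfrac}, and the passage from a product to a sum by scaling is used in
\cite{CFLL24,HY25}. The logarithmic variable is the Emden--Fowler substitution
(see \cite{CW01}), and it leads to the Morse potential \cite{Mor29}.
Lemma \ref{Lsquare} is the classical identity of Jacobi and Picone. With a
positive solution, it underlies the expanding-the-square arguments of
\cite{Cos08,HY25} and the non-radial estimate of \cite{DLLN26}. Cutting the line at
the zeros of an eigenfunction goes back to Sturm; see Miclo \cite{Mic08} for the
relation between spectral gaps and Hardy inequalities. The resulting estimate
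\eqref{gap} is a form of the Poincar\'e inequality for the Gamma distribution,
known from Klaassen \cite{Kla85}. Splitting off the spherical mean is standard,
see \cite{BJM16}. Finally, our extremal \eqref{extremal} is a scalar counterpart of
those of Wei and Wu \cite[Theorem 1.1]{WW26}, with $1$ and $i$ in place of their
two orthogonal angular coefficients.

\subsection*{Organization of the paper}
Section \ref{Sprelim} contains the change of variables and the square.
Theorem \ref{Tmain} is proved in Section \ref{Smain}, and Theorem \ref{Tchain} in
Section \ref{Schain}.

\section{Preliminaries}\label{Sprelim}

\subsection{The Fourier dictionary on the cylinder}

Let $\cC=\R\times\Sp$ carry the measure $dt\,d\theta$, where $d\theta$ is the
uniform probability measure. Put $\nu_k:=(h+\gamma_k)/|\sigma|$, so that
\[
\nu_0=\frac h{|\sigma|},\qquad \nu_k^2=\nu_0^2+\frac{k(N+k-2)}{\sigma^2},\qquad
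\nu_k-\nu_0=\frac{\gamma_k}{|\sigma|}.
\]
On $\cC$ and on $\R$ we write $\langle f,g\rangle:=\int e^tf\overline g$ and
$\|f\|^2:=\langle f,f\rangle$. Orthogonality always refers to this product. Let
\[
E(f):=\int_\cC\Big(|\partial_tf|^2+\nu_0^2|f|^2+\sigma^{-2}|\nabla_\theta f|^2\Big),
\qquad B(f):=\int_\cC e^{2t}|f|^2,
\]
and let $\cH$ be the Hilbert space of all $f\in H^1_{\rm loc}(\cC)$ with
$E(f)+B(f)+\|f\|^2<\infty$. Define
\[
Tu(t,\theta):=|\Sp|^{1/2}\,r^h\,\widehat u(r\theta),\qquad r=e^{t/\sigma}.
\]
For either sign of $\sigma$, the function $TG_\lambda$ is a positive multiple of
$\Phi_\lambda(t):=e^{\nu_0t-\lambda e^t}$.

\begin{lemma}\label{Ldict}
If $u$ is a Schwartz function, then $f=Tu\in\cH$ and
\[
\big\||x|\nabla^ju\big\|_2^2=|\sigma|E(f),\qquad
\big\|(-\Delta)^{s/2}u\big\|_2^2=\frac{B(f)}{|\sigma|},\qquad
\|u\|_*^2=\frac{\|f\|^2}{|\sigma|}.
\]
\end{lemma}

\begin{proof}
The left-hand sides are finite because $2s>-N$ and $s+j-1>-N$. We have
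$\||x|\nabla^ju\|_2=\||\xi|^j\nabla\widehat u\|_2$. For $j=0$ this is Plancherel's
theorem. For $j=1$, that theorem gives
\[
\big\||x|\nabla u\big\|_2^2=\sum_{a,b}\|\partial_a(\xi_b\widehat u)\|_2^2
=\int_{\R^N}\Big(|\xi|^2|\nabla\widehat u|^2
+\operatorname{div}\big(\xi|\widehat u|^2\big)\Big)d\xi ,
\]
and the divergence integrates to zero. Now use
$d\xi=|\Sp|\,|\sigma|^{-1}r^Ndt\,d\theta$ and $r\partial_r=\sigma\partial_t$. Since
$N+2j=2h+2$,
\[
\big\||\xi|^j\nabla\widehat u\big\|_2^2
=\frac1{|\sigma|}\int_\cC\Big(|\sigma\partial_tf-hf|^2+|\nabla_\theta f|^2\Big).
\]
The mixed term $-\sigma h\,\partial_t|f|^2$ contributes nothing: either $h=0$, or
$f$ decays exponentially at both ends of $\cC$. This proves the first identity.
The other two follow from $2s+N-2h=2\sigma$ and $(s+j-1)+N-2h=\sigma$.
\end{proof}

Consequently, the deficit of $u$ equals
\[
\delta(f):=\sqrt{E(f)B(f)}-\big(\nu_0+\tfrac12\big)\|f\|^2 .
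\]
With the quadratic form $Q(f):=E(f)+B(f)-(2\nu_0+1)\|f\|^2$, we have
\begin{equation}\label{amgm}
2\delta(f)\le Q(f),\qquad\text{with equality if }E(f)=B(f).
\end{equation}

\subsection{The square}

For $\nu\ge0$ let
\[
V_\nu(t):=\nu^2-(2\nu+1)e^t+e^{2t},\qquad
q_\nu(g):=\int_\R\big(|g'|^2+V_\nu|g|^2\big)dt,\qquad
\phi_\nu(t):=e^{\nu t-e^t}.
\]
The form $q_\nu$ is defined on the space $\cH_\nu$ of all $g\in H^1_{\rm loc}(\R)$
such that $g'$, $\nu g$, $e^{t/2}g$ and $e^tg$ are in $L^2(\R)$. This space
contains $p(e^t)\phi_\nu$ for every polynomial $p$.

\begin{lemma}\label{Lsquare}
Let $n\ge0$, and let $p$ be a real polynomial with $p(0)\ne0$ and
\begin{equation}\label{ode}
yp''(y)+(2\nu+1-2y)p'(y)+2np(y)=0 .
\end{equation}
If $g\in\cH_\nu$ vanishes at every zero of $\psi:=p(e^t)\phi_\nu$, then
\begin{equation}\label{square}
q_\nu(g)-2n\|g\|^2=\int_\R\Big|g'-\frac{\psi'}{\psi}g\Big|^2dt .
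\end{equation}
\end{lemma}

\begin{proof}
From $\phi_\nu'=(\nu-e^t)\phi_\nu$ we get $\phi_\nu''=V_\nu\phi_\nu$, and then
\eqref{ode} gives $\psi''=(V_\nu-2ne^t)\psi$. Hence $\omega:=\psi'/\psi$ satisfies
$\omega'+\omega^2=V_\nu-2ne^t$. Away from the zeros of $\psi$ we therefore have
\[
|g'|^2+(V_\nu-2ne^t)|g|^2=|g'-\omega g|^2+\big(\omega|g|^2\big)' .
\]
Integrate over each of the finitely many intervals where $\psi\ne0$. There are no
boundary terms. Indeed, at a zero $t_0$ we have $\omega=O(|t-t_0|^{-1})$, while
$|g(t)|^2=o(|t-t_0|)$ by the Cauchy--Schwarz inequality. For large $|t|$ we have
$|\omega|\le\nu+Ce^t$, so $\omega|g|^2$ is integrable near $\pm\infty$ and tends to
zero along a sequence at each end.
\end{proof}

We draw two consequences for an arbitrary $g\in\cH_\nu$. First, $n=0$ and $p=1$
give
\begin{equation}\label{ground}
q_\nu(g)=\int_\R|g'-(\nu-e^t)g|^2dt\ge0,\qquad\text{and so}\quad
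q_\nu(g-c\phi_\nu)=q_\nu(g)\quad(c\in\C).
\end{equation}
Second, take $n=1$ and $p(y)=y-\nu-\frac12$. The function
$\psi_\nu:=(e^t-\nu-\frac12)\phi_\nu$ has the single zero
$t_0=\log(\nu+\frac12)$. Choose $c:=g(t_0)/\phi_\nu(t_0)$, so that $g-c\phi_\nu$
vanishes there. Then \eqref{ground} and \eqref{square} give
\begin{equation}\label{gap}
q_\nu(g)=q_\nu(g-c\phi_\nu)\ge2\|g-c\phi_\nu\|^2 .
\end{equation}
Taking $g=\psi_\nu$ in \eqref{square}, we also see that
$q_\nu(\psi_\nu)=2\|\psi_\nu\|^2$.

\subsection{The space \texorpdfstring{$X$}{X}}\label{Sspace}

By \eqref{ground}, $Q(f)\ge\int_{\Sp}q_{\nu_0}(f(\cdot,\theta))\,d\theta\ge0$ on
$\cH$, so $\|f\|^2\le E(f)+B(f)$. Hence $T$ extends to an isomorphism of $X$ onto a
closed subspace of $\cH$, and the identities of Lemma \ref{Ldict} hold on $X$. We
identify $u\in X$ with $Tu$.

\emph{Every smooth bounded $f\in\cH$ belongs to $T(X)$.} To see this, take
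$\eta\in C_0^\infty(\R)$ equal to $1$ near $0$. Then $\eta(t/R)f\to f$ in $\cH$ as
$R\to\infty$, by dominated convergence and because
$\int_\cC R^{-2}|\eta'(t/R)f|^2=O(1/R)$. Each $\eta(t/R)f$ is the image of a
Schwartz function. Schwartz functions lie in $X$, since the norm of $X$ is
continuous on the Schwartz space, in which $C_0^\infty(\R^N)$ is dense.

\section{Proof of Theorem \ref{Tmain}}\label{Smain}

Write $\phi=\phi_{\nu_0}=\Phi_1$, $\psi=\psi_{\nu_0}$ and
$\dist(f):=\inf_{\alpha,\lambda}\|f-\alpha\Phi_\lambda\|$. By Lemma \ref{Ldict},
the estimate \eqref{main} follows from
\begin{equation}\label{goal}
\delta(f)\ge\min\{1,\nu_1-\nu_0\}\,\dist(f)^2\qquad(f\in\cH).
\end{equation}

\subsection*{Step 1: the estimate}
Let $f\ne0$, so that $E(f),B(f)>0$. The translation $f\mapsto f(\cdot+a,\cdot)$
preserves $E$ and the family $\{\alpha\Phi_\lambda\}$. It multiplies $B$ by
$e^{-2a}$, and both sides of \eqref{goal} by $e^{-a}$. We may therefore assume
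that $E(f)=B(f)$, and then $2\delta(f)=Q(f)$.

Let $f_0(t):=\int_{\Sp}f(t,\theta)\,d\theta$ and $f_\perp:=f-f_0$, so that
$Q(f)=Q(f_0)+Q(f_\perp)$. By \eqref{gap}, there is $c\in\C$ with
\[
Q(f_0)=q_{\nu_0}(f_0)\ge2\|f_0-c\phi\|^2 .
\]
For $f_\perp$ we use \eqref{sphere}, which also shows that
$f_\perp(\cdot,\theta)\in\cH_{\nu_1}$ for almost every $\theta$. Since
$V_{\nu_0}+(N-1)\sigma^{-2}=V_{\nu_1}+2(\nu_1-\nu_0)e^t$, we get from
\eqref{ground} that
\begin{equation}\label{angular}
Q(f_\perp)\ge\int_{\Sp}q_{\nu_1}\big(f_\perp(\cdot,\theta)\big)d\theta
+2(\nu_1-\nu_0)\|f_\perp\|^2\ge2(\nu_1-\nu_0)\|f_\perp\|^2 .
\end{equation}
Adding the two estimates gives
\begin{equation}\label{sum}
\delta(f)\ge\|f_0-c\phi\|^2+(\nu_1-\nu_0)\|f_\perp\|^2
\ge\min\{1,\nu_1-\nu_0\}\,\|f-c\phi\|^2,
\end{equation}
which proves \eqref{goal}.

\subsection*{Step 2: the optimizers}
If $\delta(f)=0$, then \eqref{sum} shows that a translate of $f$ is a multiple of
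$\phi$, that is, $f=\alpha\Phi_\lambda$. Conversely,
$0\le2\delta(\phi)\le Q(\phi)=0$, and translation gives
$\delta(\alpha\Phi_\lambda)=0$. These functions lie in $T(X)$ by Subsection
\ref{Sspace}.

\subsection*{Step 3: attainment}
By \eqref{amgm}, \eqref{goal} and Subsection \ref{Sspace}, it is enough to find a
smooth bounded $f\in\cH$ with $Q(f)=2\min\{1,\nu_1-\nu_0\}\,\dist(f)^2>0$.

If $\nu_1-\nu_0\le1$, take $f=\phi_{\nu_1}(t)\,\theta_1$. Both inequalities in
\eqref{angular} are then equalities. Moreover $\dist(f)=\|f\|$, because $f$ is
orthogonal to every $\Phi_\lambda$.

If $\nu_1-\nu_0>1$, put $\mu:=\nu_0+\frac12$ and take
\begin{equation}\label{extremal}
f=\phi+\frac i\mu\,\psi,\qquad\text{for which}\quad Q(f)=\frac{2\|\psi\|^2}{\mu^2}.
\end{equation}
The substitution $y=e^t$ gives
$\langle\Phi_\lambda,\Phi_{\lambda'}\rangle=\Gamma(2\mu)(\lambda+\lambda')^{-2\mu}$
and $\langle e^t\phi,\Phi_\lambda\rangle=\Gamma(2\mu+1)(1+\lambda)^{-2\mu-1}$. With
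$z:=\frac{1-\lambda}{1+\lambda}\in(-1,1)$, it follows that
\begin{equation}\label{overlap}
\langle\psi,\Phi_\lambda\rangle=\mu z\,\langle\phi,\Phi_\lambda\rangle,\qquad
\frac{\langle\phi,\Phi_\lambda\rangle^2}{\|\Phi_\lambda\|^2}
=(1-z^2)^{2\mu}\|\phi\|^2 .
\end{equation}
In particular $\psi\perp\phi$. Since $2\mu\ge1$,
\[
\dist(f)^2=\|f\|^2-\sup_{\lambda>0}
\frac{|\langle f,\Phi_\lambda\rangle|^2}{\|\Phi_\lambda\|^2}
=\|f\|^2-\|\phi\|^2\sup_{|z|<1}(1+z^2)(1-z^2)^{2\mu}
=\frac{\|\psi\|^2}{\mu^2},
\]
as required. Finally, $\delta$, $\|\cdot\|_*$ and the distance are continuous on
$X$, so both constants are sharp on the dense subspace $C_0^\infty(\R^N)$.\qed

\begin{remark}\label{Rreal}
For real-valued $u$, the infimum in \eqref{main} may be restricted to real
$\alpha$, because $G_\lambda$ is real. If $\gamma_1\le|\sigma|$, as happens for both
inequalities \eqref{HUP}, then the extremal $i\phi_{\nu_1}\theta_1$ is the image of
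a real-valued function. So the constant is sharp and attained in the real class as
well.

If $|\sigma|<\gamma_1$, attainment requires complex values. Indeed, let a
real-valued $u$ give equality in \eqref{main}, and normalize $f=Tu$ as in Step 1.
Then $f_0$ and $c$ are real, $f_\perp=0$, and $\|f-c\phi\|=\dist(f)$. The square
\eqref{square} vanishes for $f-c\phi$, so $f-c\phi=c_\pm\psi$ on the two sides of
$t_0$. Both $f-c\phi$ and $\psi$ are orthogonal to $\phi$, whence $c_+=c_-$. By
\eqref{overlap}, the function $(c+c_+\mu z)^2(1-z^2)^{2\mu}$ is then maximal at
$z=0$. This forces $c_+=0$, so $u$ is an optimizer.
\end{remark}

\section{The chains: proof of Theorem \ref{Tchain}}\label{Schain}

The chains need one more use of the square, now with two interpolation points. We
keep the notation $\phi,\psi$ of Section \ref{Smain}.

\begin{lemma}\label{Ltwo}
Let $g=a\phi+b\psi+\rho\in\cH_{\nu_0}$, where $a,b\in\C$ and $\rho\perp\phi,\psi$.
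Then $q_{\nu_0}(g)\ge2\|b\psi\|^2+4\|\rho\|^2$.
\end{lemma}

\begin{proof}
By \eqref{gap}, the form $q_{\nu_0}-2\|\cdot\|^2$ is nonnegative on $\phi^\perp$.
It vanishes at $\psi$, so $\psi$ lies in its kernel. Together with \eqref{ground},
this gives, for all $a',b'\in\C$,
\[
q_{\nu_0}(a'\phi+b'\psi+\rho)=2\|b'\psi\|^2+q_{\nu_0}(\rho).
\]
The polynomial $p(y)=(y-\nu_0-1)^2-\frac12(\nu_0+1)$ solves \eqref{ode} with $n=2$
and has two distinct positive zeros. Since $(a'\phi+b'\psi)/\phi$ is an arbitrary
affine function of $e^t$, we can choose $a',b'$ so that $a'\phi+b'\psi+\rho$
vanishes at both zeros of $p(e^t)$. Lemma \ref{Lsquare} then gives
$2\|b'\psi\|^2+q_{\nu_0}(\rho)\ge4\|b'\psi\|^2+4\|\rho\|^2$. Hence
$q_{\nu_0}(\rho)\ge4\|\rho\|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tchain}]
Translations in $t$ preserve the set of tuples $(Tw_0,\dots,Tw_{m+1})$, so we may
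again assume that $2\delta(f)=Q(f)$. Write $f=f_0+\dots+f_m+f_>$, where $f_k$ is
the component of $f$ in the spherical harmonics of degree $k$. These pieces are
orthogonal for $Q$ as well. Let $a_k=\phi_{\nu_k}(t)Y_k(\theta)$ be the projection
of $f_k(\cdot,\theta)$ onto $\phi_{\nu_k}$, and let $b\psi$ be the projection of
$f_0$ onto $\psi$. Put $\rho_0:=f_0-a_0-b\psi$ and $\rho_k:=f_k-a_k$ for
$1\le k\le m$.

The eigenvalue of $-\Delta_\theta$ in degree $k$ is $k(N+k-2)$, so the computation
\eqref{angular} applies to $f_k$ with $\nu_k$, and to $f_>$ with $\nu_{m+1}$, in
place of $\nu_1$. Using Lemma \ref{Ltwo}, \eqref{gap} and \eqref{ground}
respectively, we find
\begin{align*}
\tfrac\sigma2Q(f_0)&\ge\sigma\|b\psi\|^2+2\sigma\|\rho_0\|^2,\\
\tfrac\sigma2Q(f_k)&\ge\gamma_k\|a_k\|^2+(\sigma+\gamma_k)\|\rho_k\|^2
\qquad(1\le k\le m),\\
\tfrac\sigma2Q(f_>)&\ge\gamma_{m+1}\|f_>\|^2 .
\end{align*}
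By \eqref{mcond}, $2\sigma\ge\sigma+\gamma_1\ge\gamma_{m+1}$. With
$\rho:=\rho_0+\dots+\rho_m+f_>$, we conclude that
\begin{equation}\label{levels}
\sigma\,\delta(f)\ge\sum_{k=1}^m\gamma_k\|a_k\|^2+\sigma\|b\psi\|^2
+\gamma_{m+1}\|\rho\|^2 .
\end{equation}
Choose $P$, with $\lambda=1$, so that $Tw_l=a_0+\dots+a_l$ for $l\le m$ and
$Tw_{m+1}=Tw_m+b\psi$. The partial sums $S_l:=\beta_0+\dots+\beta_l$ are
\[
S_l=\gamma_{l+1}\quad(l<m),\qquad S_m=\min\{\sigma,\gamma_{m+1}\},\qquad
S_{m+1}=\gamma_{m+1}.
\]
By orthogonality,
\[
\sum_{l=0}^{m+1}\beta_l\|f-Tw_l\|^2
=\sum_{k=1}^mS_{k-1}\|a_k\|^2+S_m\|b\psi\|^2+S_{m+1}\|\rho\|^2 ,
\]
which is at most the right-hand side of \eqref{levels}. Dividing by $\sigma$ proves
\eqref{chain}.

To see that $\beta_l$ is optimal, we exhibit a smooth bounded $f\in\cH$ that has
the same distance $D>0$ to each of the families $\{Tw_0\},\dots,\{Tw_l\}$ and
satisfies $\frac\sigma2Q(f)=S_lD^2$. This suffices by \eqref{amgm}. Let
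$k:=\min\{l,m\}+1$. If $S_l=\gamma_k$, take $f=\phi_{\nu_k}Y_k$ with $Y_k\ne0$,
which is orthogonal to all these families. Otherwise $l=m$ and $S_m=\sigma$, and we
take the function \eqref{extremal}. It does not depend on $\theta$, so its distance
to each of these families is $\dist(f)$, and $Q(f)=2\,\dist(f)^2$ by Step 3.
\end{proof}

\end{document}
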